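# Finite generation of derived Lie algebras of associative algebras, without idempotents

Claude

*Autonomous unpublished manuscript*

**Abstract.** Herstein asked when the Lie algebras attached to a finitely generated associative algebra $R$ are finitely generated. In characteristic $\ne2$ we prove that $[R,R]$ and all its derived powers are finitely generated whenever the abelianization of $R$ is finite-dimensional. We prove an analogue for the Lie algebra $K$ of skew elements of an involution. In particular, $[R,R]$ and $[K,K]$ are finitely generated for every finitely generated simple algebra. Over an arbitrary field we also give a necessary and sufficient condition: $L=[R,R]$ is finitely generated if and only if $\dim L/[L,L]<\infty$ and the associative algebra generated by $L$ is finitely generated.

## 1. Introduction

Algebras are associative algebras over a field $F$ and need not be unital. We write $[a,b]=ab-ba$ and $a\circ b=ab+ba$. The associative subalgebra generated by a subset $U$ is $\langle U\rangle$, and the ideal it generates in $R$ is $(U)_R$. The derived powers of a Lie algebra $L$ are $L^{(0)}=L$ and $L^{(n+1)}=[L^{(n)},L^{(n)}]$. Thus $R^{(1)}=[R,R]$.

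Involutions are $F$-linear and are considered only when $\operatorname{char}F\ne2$. For an algebra with involution we put $K=\{a\in R:a^*=-a\}$.

### Previous results

Herstein [8] raised the question of finite generation of these Lie algebras; see also [1, 2]. The best results I know of are the following. In all of them $R$ is finitely generated and $\operatorname{char}F\neq2$.

* Alahmadi, Alsulami, Jain and Zelmanov [1] proved three theorems.
  1. $[R,R]$ is finitely generated if $R$ has an idempotent $e$ with $ReR=R(1-e)R=R$.
  2. $[K,K]$ is finitely generated if $R$ has an idempotent $e$ with $ee^*=e^*e=0$ and $ReR=R(1-e-e^*)R=R$.
  3. If $R$ is simple with centre $Z$ and has a nonzero idempotent $e$ with $ee^*=e^*e=0$, then $[K,K]/([K,K]\cap Z)$ is finitely generated.
* Alahmadi and Alsulami [2] strengthened the first theorem: all $R^{(n)}$, $n\ge1$, are finitely generated if $R$ is generated by finitely many nilpotent elements. They deduced this from the same conclusion for graded algebras generated in degree one all of whose quotients $R/(R^{(i)})_R$ are nilpotent.
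* Alahmadi and Alharthi [3] proved that all $K^{(n)}$, $n\ge1$, are finitely generated if $R$ is nil.

### New results

Let $s_{2d}$ be the standard polynomial of degree $2d$. Consider the condition

$(\mathrm F_d)$ *Every prime quotient of $R$ that satisfies the identity $s_{2d}=0$ is finite-dimensional.*

For finitely generated $R$, this is equivalent to saying that the values of $s_{2d}$ generate an ideal of finite codimension, by Lemma 1(b) below. In particular, $(\mathrm F_1)$ says that the abelianization $R/([R,R])_R$ is finite-dimensional.

**Theorem A.** *Let $R$ be a finitely generated algebra.*

*(i) Suppose that $\operatorname{char}F\ne2$ and $R$ satisfies $(\mathrm F_1)$, or that $\operatorname{char}F=2$ and $R$ satisfies $(\mathrm F_2)$. Then for every $n\geq1$ the Lie algebra $R^{(n)}$ is finitely generated and has finite codimension in $[R,R]$.*

*(ii) Suppose that $\operatorname{char}F\ne2$ and that $R$ has an involution and satisfies $(\mathrm F_2)$. Then for every $n\geq1$ the Lie algebra $K^{(n)}$ is finitely generated and has finite codimension in $[K,K]$.*

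**Corollary B.** *Let $R$ be a finitely generated simple algebra. Then all $R^{(n)}$, $n\ge1$, are finitely generated. If $R$ has an involution, so are all $K^{(n)}$, $n\geq1$.*

This removes from the third theorem of [1] both the idempotent and the passage to the quotient by the centre.

Without an involution we obtain a criterion that needs no hypothesis on $R$ or $F$.

**Theorem C.** *Let $R$ be any algebra over any field, let $n\ge0$, and put $L=R^{(n)}$. The Lie algebra $L$ is finitely generated if and only if*

*(a) the associative algebra $\langle L\rangle$ is finitely generated, and*

*(b) $\dim L/[L,L]<\infty$.*

For example, $R$ is finitely generated as a Lie algebra if and only if it is finitely generated as an associative algebra and $\dim R/[R,R]<\infty$.

Section 6 shows that Theorem A contains all the previous results listed above, and that $(\mathrm F_2)$ cannot be replaced by $(\mathrm F_1)$.

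### Method

Inserting relations of bounded length into long words is an idea used in [1, Lemma 2], following [10]. Such insertions raise the degree, and we must control the increase. The key step, Lemma 5, shows that a long word can be rewritten, modulo shorter words, using values of a fixed polynomial at arguments of degree at least $\ell$. The increase in degree is bounded *independently of $\ell$*. For large $\ell$ this lets us split a long commutator into brackets of shorter commutators.

## 2. Preliminaries

We use the following classical facts.

**(P1)** (Posner–Rowen [11].) A prime algebra $Q$ satisfying a polynomial identity has nonzero centre $Z$, and its central localization is a finite-dimensional central simple algebra over the fraction field of $Z$. Hence $Q$ embeds in $Q\otimes_ZE\cong M_r(E)$, where $E$ is an algebraic closure of that field.

**(P2)** (Amitsur–Levitzki; see [12].) $M_r(E)$ satisfies $s_{2d}=0$ if and only if $r\le d$.

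**(P3)** (Amitsur [4].) If the skew elements of an algebra with involution satisfy a nonzero polynomial identity, then the algebra satisfies a nonzero polynomial identity.

**(P4)** The intersection of the prime ideals of an algebra, its Baer radical, is locally nilpotent.

The first lemma is well known; compare [9] for part (a).

**Lemma 1.** *Let $R$ be finitely generated.*

*(a) An ideal $I$ of finite codimension is a finitely generated algebra, and $I^2$ has finite codimension.*

*(b) If $\dim R=\infty$, then $R$ has an infinite-dimensional prime quotient.*

*Proof.* (a) Write the unital hull of $R$ as $R^1=U\oplus I$, with $1\in U$ and $\dim U<\infty$. Choose a finite-dimensional subspace $Y\subseteq I$ such that $U+Y$ contains $UU$ and a generating set of $R$. Put $S=\langle UYU\rangle\subseteq I$. Then $U\cdot UYU\subseteq(U+Y)YU\subseteq S$, and likewise $UYU\cdot U\subseteq S$. So $U+S$ is a subalgebra, and therefore equals $R^1$. Hence $I=S$ is finitely generated. Its generators span $I/I^2$.

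(b) By (a), the union of a chain of ideals of infinite codimension has infinite codimension. So there is an ideal $P$ maximal among those of infinite codimension. If ideals $I,J$ strictly contain $P$, then $IJ\supseteq(I\cap J)^2$ has finite codimension, so $IJ\not\subseteq P$. Thus $P$ is prime. ∎

We treat two cases simultaneously.

* In the **plain case** there is no involution and $F$ is arbitrary. We put $a^-=a$, and "$*$-ideal" means "ideal".
* In the **involution case** we put $a^-=(a-a^*)/2$, and a $*$-ideal is an ideal invariant under $*$.

For a subspace $U$, put $U^-=\{u^-:u\in U\}$. Thus $R^-$ is the Lie algebra $R$ in the plain case and $K$ in the involution case. From now on,
$$d=1\ \text{ in the plain case with }\operatorname{char}F\ne2,\qquad d=2\ \text{ otherwise.}$$
The hypothesis of Theorem A is then always $(\mathrm F_d)$.

The identity
$$[ab,r]=[a,br]+[b,ra]\tag{1}$$
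gives $[\langle U\rangle,R]=[U,R]$ for every subset $U$. Also $[u,r]^-=[u,r^-]$ for $u\in R^-$. Hence
$$[\langle U\rangle,R]^-=[U,R]^-=[U,R^-]\qquad\text{for }U\subseteq R^-.\tag{2}$$
In particular,
$$[R,R]^-=[X,R]^-=[R^-,R^-]\qquad\text{if }R=\langle X\rangle\text{ with }X\subseteq R^-.\tag{3}$$

Define a multilinear polynomial $p$ by
$$p=\begin{cases}[x_1,x_2]&\text{in the plain case,}\\ [x_1\circ x_2,x_3]\,[x_4\circ x_5,x_6]&\text{in the involution case.}\end{cases}$$
For a polynomial $g$ and a subspace $U$, let $g(U)$ be the span of the values of $g$ on $U$.

The next lemma uses Herstein's classical computations [7, 8]. For the plain case see also [2, Lemma 1].

**Lemma 2.** *Let $V$ be an ideal of the Lie algebra $R^-$, and put $J=(p(V))_R$. Then $J$ is a $*$-ideal, $J\subseteq\langle V\rangle$, and $[J,R]^-\subseteq V$.*

*Proof.* Put $S=\langle V\rangle$. The last assertion follows from $J\subseteq S$ by (2).

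In the plain case, $[R,S]\subseteq S$. For $v,w\in V$ and $r\in R^1$ we have
$$[v,w]r=[v,wr]-w[v,r]\in S.$$
For $r'\in R^1$ it follows that $r'[v,w]r=[r',[v,w]r]+[v,w]rr'\in S$.

In the involution case, let $q=v\circ w$ with $v,w\in V$. If $k$ is skew, then
$$[q,k]=[v,k]\circ w+v\circ[w,k]\in S.$$
If $h$ is symmetric, then $v\circ h$ and $w\circ h$ are skew, so
$$[q,h]=[v,w\circ h]+[w,v\circ h]\in V.$$
Thus $[q,R]\subseteq S$. For $u\in V$ and $r\in R^1$ we get
$$[q,u]r=[q,ur]-u[q,r]\in S,\qquad r[q,u]=[q,ru]-[q,r]u\in S.$$
The ideal $J$ is spanned by products $(r[q,u])([q',u']r')$ of such elements, so $J\subseteq S$. Each $[q,u]$ is symmetric, so $J^*=J$. ∎

**Lemma 3.** *Let $g$ be a nonzero multilinear polynomial, $B$ a $*$-ideal of an algebra $A$, and $P$ a prime ideal of $A$, not necessarily $*$-invariant. Suppose that $B\not\subseteq P$ and $g(B^-)\subseteq P$.*

*Then $A/P$ embeds in $M_r(E)$ for some algebraically closed field $E\supseteq F$, in such a way that the images of $A^-$ and $B^-$ have the same $E$-span $\mathfrak g$. In the plain case $\mathfrak g=\mathfrak{gl}_r(E)$. In the involution case $\mathfrak g$ is $\mathfrak{gl}_r(E)$, $\mathfrak{so}_r(E)$ or $\mathfrak{sp}_r(E)$. In particular, $g(A^-)\subseteq P$.*

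*Proof.* Put $Q=A/P$. We first find a nonzero ideal $I$ of $Q$ that satisfies a polynomial identity.

1. In the plain case, let $I$ be the image of $B$.
2. Suppose $P^*\ne P$. Then $P^*\not\subseteq P$, so the image $I$ of $B\cap P^*$ is nonzero. For $a\in B\cap P^*$ we have $a\equiv2a^-\pmod P$. Hence $I$ lies in the image of $B^-$ and satisfies $g=0$.
3. Suppose $P^*=P$. Then $Q$ inherits the involution. Let $I$ be the image of $B$, and apply (P3) to $I$.

The algebra $I$ is prime, so by (P1) it has a nonzero central element $z$. For $a\in Q$ and $x\in I$ we have $[z,a]x=z(ax)-a(zx)=0$. As $Q$ is prime, $z$ is central in $Q$ and is not a zero divisor. Since $zQ\subseteq I$, every multilinear identity of $I$ holds in $Q$.

By (P1), $Q$ therefore embeds in $Q\otimes_ZE\cong M_r(E)$, where $Z$ is the centre of $Q$. Every nonzero ideal of $Q$ spans the simple algebra $M_r(E)$ over $E$.

In cases 1 and 2, the image of $B^-$ contains $I$, so $\mathfrak g=\mathfrak{gl}_r(E)$.

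In case 3, suppose first that $Z$ contains a nonzero skew element $\zeta$. Multiplication by $\zeta$ takes symmetric elements of $I$ to skew ones, so $I^-$ spans $M_r(E)$. Otherwise $*$ fixes $Z$ pointwise and extends to an $E$-linear involution of $M_r(E)$. Both $I^-$ and $Q^-$ then span its space of skew elements, which after conjugation is $\mathfrak{so}_r(E)$ or $\mathfrak{sp}_r(E)$.

Finally, $g$ vanishes on $\mathfrak g$ by multilinearity, so $g(A^-)\subseteq P$. ∎

Put $\delta_0=x_1$, and let $\delta_{n+1}$ be the commutator of two copies of $\delta_n$ in disjoint variables. Let $g_n$ be obtained by substituting copies of $\delta_n$, in disjoint variables, for the variables of $p$. Then $g_n$ is a nonzero multilinear polynomial, and
$$g_n(L)=p(L^{(n)})$$
for every Lie subalgebra $L$ of an algebra.

**Lemma 4.** *If $P$ is a prime ideal of $R$ and $g_n(R^-)\subseteq P$ for some $n$, then $R/P$ satisfies $s_{2d}=0$.*

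*Proof.* Apply Lemma 3 with $A=B=R$. Then $p(\mathfrak g^{(n)})=0$. By (P2) it suffices to show that $r\le d$.

In the plain case $\mathfrak{gl}_r(E)$ is solvable. But $\mathfrak{sl}_r(E)$ is perfect for $r\geq3$, and also for $r=2$ in characteristic $\neq2$. Hence $r\le d$.

In the involution case, suppose $r\ge3$. The algebras $\mathfrak{so}_r(E)$ and, for even $r$, $\mathfrak{sp}_r(E)$ are perfect. So $\mathfrak g^{(n)}$ contains one of them.

In $\mathfrak{so}_r$, take $v=e_{12}-e_{21}$ and $u=e_{13}-e_{31}$. Then $[v^2,u]=-(e_{13}+e_{31})$.

The algebra $\mathfrak{sp}_r$ contains all block matrices $\operatorname{diag}(a,-a^{T})$ with $a\in M_{r/2}(E)$. Let $v$ and $u$ correspond to $a=e_{11}$ and $a=e_{12}-e_{21}$. Then $[v^2,u]=\operatorname{diag}(e_{12}+e_{21},\,e_{12}+e_{21})$.

In both cases $p(v,v,u,v,v,u)=4[v^2,u]^2\ne0$, a contradiction. ∎

## 3. Rewriting long words

In this section $R$ is generated by a finite set $X\subseteq R^-$. Let $A=\bigoplus_{i\ge1}A_i$ be the free non-unital algebra on $X$, graded by length. In the involution case, give $A$ the involution with $x^*=-x$ for $x\in X$.

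Let $\pi:A\to R$ be the natural surjection. It commutes with $a\mapsto a^-$. We write $A_{\le N}$ and $A_{\ge\ell}$ for the evident sums of homogeneous components. Each $A_{\ge\ell}$ is a $*$-ideal.

**Lemma 5.** *Let $g$ be a nonzero multilinear polynomial such that $(g(R^-))_R$ has finite codimension in $R$. Put $J_\ell=(g(A_{\ge\ell}^-))_A$. There is an integer $c\geq 0$, independent of $\ell$, such that for every $\ell\ge1$ there is an $N_0$ with*
$$A_N\subseteq A_{\le N-1}+(J_\ell\cap A_{\le N+c})+\ker\pi\qquad\text{for all }N\geq N_0.\tag{4}$$

*Proof.* **Step 1: finitely many relations.** Put $T=(g(A^-))_A$, so that $\pi(T)=(g(R^-))_R$. Choose $D\ge2$ with $R=\pi(A_{\le D-1})+\pi(T)$. For each of the finitely many words $w$ of length $D$, choose
$$r_w\in A_{\le D-1}\quad\text{and}\quad u_w\in T\qquad\text{with}\qquad\pi(w-r_w)=\pi(u_w).$$
Fix $e\geq1$ such that all $u_w$ lie in $A_{\le e}$.

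**Step 2: a generic computation.** Define the Zimin words by
$$W_0(t)=t,\qquad W_m(t;y_1,\dots,y_m)=W_{m-1}\,y_m\,W_{m-1}.$$
The letter $t$ occurs $2^m$ times in $W_m$.

Let $\widehat A\supseteq A$ be the free algebra on $X$ and new letters $z,y_1,y_2,\dots$. In the involution case, adjoin also free letters $z^*,y_1^*,y_2^*,\dots$ and extend the involution accordingly. Let $\widehat B$ be the $*$-ideal generated by $z$, and put $\widehat J=(g(\widehat B^-))_{\widehat A}$.

We claim that for each $u\in T$ there is an $m$ with
$$f_m:=W_m(zu;y_1,\dots,y_m)\in\widehat J.\tag{5}$$

Suppose not. By Zorn's lemma, there is an ideal $P\supseteq\widehat J$ maximal among the ideals containing no $f_m$. Note that an ideal containing $f_m$ contains all later terms of the sequence. So if $I_1,I_2$ are ideals strictly containing $P$, they contain a common $f_m$. Then $f_{m+1}=f_my_{m+1}f_m\in I_1I_2$, and so $I_1I_2\not\subseteq P$. Thus $P$ is prime.

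By Lemma 3, either $\widehat B\subseteq P$ or $g(\widehat A^-)\subseteq P$. In the first case $z\in P$, and in the second $u\in P$. Either way $f_0=zu\in P$, a contradiction. This proves the claim.

Fix one $m$ for which (5) holds for all $u=u_w$, and put
$$c=2^me.$$
Neither $m$ nor $c$ depends on $\ell$.

**Step 3: unavoidability.** For given $k\geq1$ and $j\geq0$, every sufficiently long word over $X$ has a subword $W_j(t;a_1,\dots,a_j)$, where $t$ is a word of length $k$ and the $a_i$ are nonempty words. This is the unavoidability of Zimin words [5, 13]. We recall the proof.

The case $j=0$ is clear. Suppose that length $h$ suffices for $j-1$. A word of length at least $(h+1)(|X|^h+1)$ contains $|X|^h+1$ blocks of length $h$, separated by single letters. Two of these blocks are equal, so they contain the same instance of $W_{j-1}$. These two occurrences, with the nonempty word between them, form an instance of $W_j$.

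**Step 4: rewriting.** Fix $\ell$, and apply Step 3 with $j=m$ and $k=\ell+D$. For large $N$, every word $\omega$ of length $N$ has the form
$$\omega=a\,W_m(vw;a_1,\dots,a_m)\,b,$$
where $v$ has length $\ell$, $w$ has length $D$, and $a,b$ may be empty. Put
$$\omega'=a\,W_m\big(v(w-r_w);a_1,\dots,a_m\big)\,b,\qquad\omega''=a\,W_m(vu_w;a_1,\dots,a_m)\,b.$$
By the choices in Step 1,
$$\omega-\omega'\in A_{\le N-1},\qquad\omega'-\omega''\in\ker\pi,\qquad\omega''\in A_{\le N+c}.$$

Consider the homomorphism $\widehat A\to A$ that fixes $X$, sends $z\mapsto v$ and $y_i\mapsto a_i$ for $i\le m$, and sends the other $y_i$ to $0$. In the involution case, define it on the starred letters so that it commutes with $*$. It maps $\widehat B^-$ into $A_{\ge\ell}^-$, and therefore maps $\widehat J$ into $J_\ell$. By (5), $\omega''\in J_\ell$. This proves (4). ∎

Step 2 is the classical $m$-sequence argument for the Baer radical. Similar sequences appear in [1, Lemma 10].

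**Proposition 6.** *Suppose that $R$ is generated by a finite subset of $R^-$ and that $(g_2(R^-))_R$ has finite codimension. Then the Lie algebra $[R,R]^-=[R^-,R^-]$ is finitely generated.*

*Proof.* Let $M=[A^-,A^-]$. This is a graded Lie algebra with finite-dimensional components, and $\pi(M)=[R^-,R^-]$. By (3),
$$M_{N+1}=[X,A_N]^-.$$

Apply Lemma 5 with $g=g_2$, and choose $\ell=c+1$. Put $B=A_{\ge\ell}$ and $V=(B^-)^{(2)}$. Then $V$ is an ideal of $A^-$, and $J_\ell=(p(V))_A$. Since $[B^-,B^-]\subseteq M\cap A_{\geq\ell}$, Lemma 2 gives
$$[X,J_\ell]^-\subseteq V\subseteq\sum_{i,j\ge\ell}[M_i,M_j].$$
Comparing degrees, we obtain
$$[X,\,J_\ell\cap A_{\le N+c}]^-\subseteq\sum_{\substack{i,j\ge c+1\\ i+j\le N+c+1}}[M_i,M_j]\subseteq[M_{\le N},M_{\le N}].$$

Now bracket (4) with $X$, apply $a\mapsto a^-$, and apply $\pi$. For all $N\ge N_0$ this yields
$$\pi(M_{N+1})\subseteq\pi(M_{\le N})+[\pi(M_{\le N}),\pi(M_{\le N})].$$
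By induction on $N$, the finite-dimensional space $\pi(M_{\le N_0})$ generates $\pi(M)$. ∎

## 4. Proofs of Theorem A and Corollary B

We will apply Proposition 6 to the associative subalgebra generated by a derived power. The next lemma does not assume finite generation.

**Lemma 7.** *Let $n\geq0$, $V=(R^-)^{(n)}$ and $S=\langle V\rangle$. There is an ideal $I$ of $R$ such that $I\subseteq(g_2(S^-))_S$ and every prime quotient of $R/I$ satisfies $s_{2d}=0$.*

*Proof.* By Lemma 2, $J=(g_n(R^-))_R=(p(V))_R$ is a $*$-ideal of $R$ contained in $S$. Put
$$I=J\,g_2(J^-)\,J.$$
This is an ideal of $R$ contained in $(g_2(S^-))_S$.

Let $P\supseteq I$ be a prime ideal of $R$. If $J\subseteq P$, then $g_n(R^-)\subseteq P$. If $J\not\subseteq P$, then primeness gives $g_2(J^-)\subseteq P$, and Lemma 3 gives $g_2(R^-)\subseteq P$. In both cases Lemma 4 applies. ∎

**Proof of Theorem A.** Let $n\ge1$, and take $V,S,I$ as in Lemma 7. By $(\mathrm F_d)$, all prime quotients of $R/I$ are finite-dimensional. By Lemma 1, the ideal $I$ has finite codimension in $R$ and is a finitely generated algebra.

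Since $I\subseteq S\subseteq R$, the algebra $S$ is finitely generated. It is therefore generated by a finite subset of $V\subseteq S^-$. The ideal $(g_2(S^-))_S$ contains $I$, so it has finite codimension in $S$. By Proposition 6, $G=[S,S]^-$ is a finitely generated Lie algebra. By (2), applied in $S$,
$$G=[V,S^-]\subseteq V\subseteq[R^-,R^-]\subseteq[R,R]^-.\tag{6}$$

Let $Y$ be a finite generating set of $R$. By (1), we have $[R,R]=[Y,R]$ and
$$[Y,I^2]\subseteq[I,I]\subseteq[S,S].$$
Since $I^2$ has finite codimension in $R$, the space $[Y,I^2]$ has finite codimension in $[R,R]$. Hence $G$ has finite codimension in $[R,R]^-$.

By (6), $V$ has finite codimension in $[R^-,R^-]$. Moreover, $V$ is generated by the generators of $G$ together with a basis of a finite-dimensional complement of $G$ in $V$. ∎

**Proof of Corollary B.** It suffices to check $(\mathrm F_2)$, which implies $(\mathrm F_1)$. The only prime quotient of $R$ is $R$ itself. Suppose that $R$ satisfies $s_4=0$. By (P1) and simplicity, its centre $Z$ is a field and $\dim_ZR<\infty$. By the Artin–Tate lemma [6], $Z$ is a finitely generated $F$-algebra. Since $Z$ is a field, $\dim_FZ<\infty$ by Zariski's lemma. Thus $\dim_FR<\infty$. ∎

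## 5. Proof of Theorem C

We are in the plain case. A Lie generating set of $L$ generates $\langle L\rangle$ as an associative algebra and spans $L/[L,L]$. So (a) and (b) are necessary. Assume now that they hold.

**The case $n=0$.** We check that $R$ satisfies $(\mathrm F_d)$. Let $Q$ be a prime quotient satisfying $s_{2d}=0$, with centre $Z$. Embed it in $M_r(E)$ as in (P1).

The matrix trace kills $[Q,Q]$, so $\dim_F\operatorname{tr}(Q)<\infty$ by (b). Since $Q$ spans $M_r(E)$, the space $\operatorname{tr}(Q)$ is a nonzero $Z$-submodule of $E$. Hence $\dim_FZ<\infty$, and the domain $Z$ is a field. By (P1), $\dim_FQ<\infty$.

Theorem A now shows that $[R,R]$ is finitely generated. By (b), so is the Lie algebra $R$.

**The case $n\ge1$.** Put $S=\langle L\rangle$. By (1),
$$[L,L]\subseteq[S,S]=[L,S]\subseteq L.$$
By (b), it suffices to prove that $[S,S]$ is finitely generated. Take $I$ as in Lemma 7. By (a) and Proposition 6, it suffices to prove that $\dim S/I<\infty$.

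Let $\mathfrak N/I$ be the Baer radical of $R/I$, and use bars for images in $\bar R=R/\mathfrak N$. By Lemma 7, (P1) and (P2), $\bar R$ embeds in a product of matrix algebras $M_r(E)$ with $r\le d$. We claim that
$$\dim\bar S<\infty.\tag{7}$$

If $\operatorname{char}F\ne2$, then $d=1$. So $\bar R$ is commutative and $\bar S=0$.

Suppose that $\operatorname{char}F=2$. Then $\bar L$ embeds in a product of Lie algebras $\mathfrak{sl}_2(E)$, each nilpotent of class two. A nilpotent Lie algebra with finite-dimensional abelianization is finite-dimensional. Hence $\dim\bar L<\infty$ by (b).

Let $a\in\bar L$. By the Cayley–Hamilton theorem, $a^2$ is central in $\bar R$. The space $\bar L=\bar R^{(n)}$ is closed under multiplication by central elements, so it contains all odd powers of $a$. Thus $a$ is algebraic over $F$.

If $a_1,\dots,a_k$ is a basis of the Lie algebra $\bar L$, then $\bar S$ is spanned by the nonempty ordered monomials $a_1^{i_1}\cdots a_k^{i_k}$. Since each $a_j$ is algebraic, (7) follows.

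By (7), $S\cap\mathfrak N$ is an ideal of finite codimension in $S$. By (a) and Lemma 1, it is a finitely generated algebra. Its quotient $(S\cap\mathfrak N)/I$ is locally nilpotent by (P4), and is therefore finite-dimensional. Together with (7), this gives $\dim S/I<\infty$. ∎

## 6. Comparison with earlier results, and sharpness

### The earlier theorems are special cases

A commutative prime algebra is a nonzero domain. It is not generated by nilpotent elements, and any nonzero idempotent in it is an identity. So the algebras in [1, Theorem 1] and in the main theorem of [2] have no commutative prime quotients, and they satisfy $(\mathrm F_1)$. The graded algebras in [2] have finitely generated nilpotent abelianizations, so they also satisfy $(\mathrm F_1)$.

Under the hypotheses of [1, Theorem 2], suppose that a prime quotient embeds in $M_r(E)$. Then $e$, $e^*$ and $1-e-e^*$ give three nonzero orthogonal idempotents, so $r\ge3$. Thus $(\mathrm F_2)$ holds. The third theorem of [1] follows from Corollary B.

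A nil algebra has no prime quotient satisfying a polynomial identity, by (P1). So the algebras in [3] satisfy $(\mathrm F_2)$.

### New examples

Theorem A needs neither idempotents nor nilpotent elements. In characteristic $\ne2$, part (i) applies to the enveloping algebra of every finitely generated perfect Lie algebra, which is a domain with abelianization $F$. It also applies to the group algebra of every finitely generated group with finite abelianization. Corollary B applies to every finitely generated simple domain, with any involution.

### Condition $(\mathrm F_2)$ cannot be replaced by $(\mathrm F_1)$

In characteristic $2$, the algebra $R=M_2(F[t])$ has zero abelianization. But $[R,R]=\mathfrak{sl}_2(F[t])$ is nilpotent and infinite-dimensional, so it is not finitely generated.

For part (ii), [1, Example 2] gives an involution on $M_2(F[x,y]/(x^2))$ for which $[K,K]$ is abelian and infinite-dimensional. This algebra also has zero abelianization.

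### Neither condition in Theorem C can be omitted

The characteristic $2$ example above satisfies (a) with $n=1$, because $\langle[R,R]\rangle=R$. It does not satisfy (b). In any characteristic, $R=F[t]$ with $n=0$ also satisfies (a) but not (b).

For the other direction, take the unital algebra $R=F\langle x,y\rangle/(xy-1)$. The elements $e_{ij}=y^i(1-yx)x^j$, $i,j\geq0$, are matrix units. They span an ideal $M_\infty(F)$ with commutative quotient. The space $L=[R,R]$ lies in this ideal, and it contains the traceless matrices and $[x,y]=e_{00}$. Hence $L=M_\infty(F)$ and $\dim L/[L,L]=1$. But $\langle L\rangle=L$ is locally finite-dimensional and infinite-dimensional. So (b) holds and (a) fails.

I have not determined whether the criterion of Theorem C also holds for the Lie algebras $K^{(n)}$ of an arbitrary algebra with involution.

## References

1. A. Alahmadi, H. Alsulami, S. K. Jain, E. Zelmanov, *Finite generation of Lie algebras associated with associative algebras*, J. Algebra 426 (2015), 69–78; arXiv:1404.6942.
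2. A. Alahmadi, H. Alsulami, *Finite generation of Lie derived powers of associative algebras*, J. Algebra Appl. 18 (2019), 1950059; arXiv:1712.07303.
3. A. Alahmadi, F. Alharthi, *Finite generation of Lie derived powers of skew Lie algebras*, Algebra Colloq. 29 (2022).
4. S. A. Amitsur, *Identities in rings with involutions*, Israel J. Math. 7 (1969), 63–68.
5. D. R. Bean, A. Ehrenfeucht, G. F. McNulty, *Avoidable patterns in strings of symbols*, Pacific J. Math. 85 (1979), 261–294.
6. E. Artin, J. Tate, *A note on finite ring extensions*, J. Math. Soc. Japan 3 (1951), 74–77. For the noncommutative form see [10].
7. I. N. Herstein, *Topics in Ring Theory*, University of Chicago Press, 1969.
8. I. N. Herstein, *Rings with Involution*, University of Chicago Press, 1976.
9. J. Lewin, *Subrings of finite index in finitely generated rings*, J. Algebra 5 (1967), 84–88.
10. S. Montgomery, L. W. Small, *Fixed rings of Noetherian rings*, Bull. London Math. Soc. 13 (1981), 33–38.
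11. L. H. Rowen, *Some results on the center of a ring with polynomial identity*, Bull. Amer. Math. Soc. 79 (1973), 219–223.
12. L. H. Rowen, *Polynomial Identities in Ring Theory*, Academic Press, 1980.
13. A. I. Zimin, *Blocking sets of terms*, Mat. Sb. 119(161) (1982), 363–375.
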